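\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathbb A}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cF{{\mathcal F}}
\def\cV{{\mathcal V}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\p{{\mathfrak p}}
\def\fP{{\mathfrak P}}
\def\fd{{\mathfrak d}}
\def\eps{\varepsilon}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Cl{{\rm Cl}}
\def\Sel{{\rm Sel}}
\def\Sym{{\rm Sym}}
\def\Aut{{\rm Aut}}
\def\Fil{{\rm Fil}}
\def\Disc{{\rm Disc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{On the mean number of 2-torsion elements in the class groups and narrow class groups of cubic extensions of varying base fields}
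\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the mean size of the 2-torsion in the class groups and narrow class groups of cubic extensions $K/F$ when $F$ varies along with $K$, and the fields $K$ are ordered by absolute discriminant. The base may range over any set of fields of fixed degree and signature having $O(X^\theta)$ members of discriminant at most $X$, where $\theta<5/4$. This covers all fields of degree at most five, all Galois fields, and all towers of cubic extensions. Local conditions may be imposed, and there is a corresponding result for orders. The case $F=\Q$ is the theorem of Bhargava and Varma.

The main step is a bound for the total 2-torsion in the cubic extensions of $F$ that is linear in the relative discriminant and has exponent $7/4+\eps$ in the discriminant of $F$. Its proof uses the recently obtained zero-free half-plane for Dedekind zeta functions.
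\end{abstract}

\section{Introduction}

Let $\cO$ be an order in a number field. We write $\Cl_2(\cO)$, $\Cl_2^+(\cO)$ and $\cI_2(\cO)$ for the 2-torsion subgroups of its class group, its narrow class group, and its group of invertible fractional ideals. If $\cO$ contains the ring of integers $\cO_F$ of a subfield $F$, then $\Cl_2(\cO/F)$ and $\Cl_2^+(\cO/F)$ denote the kernels of the norm to $F$. A field stands for its maximal order, and $D_F$ is the absolute value of the discriminant of $F$.

Bhargava and Varma \cite{BV}, extending \cite{density}, showed that $|\Cl_2(K)|$ has mean $5/4$ for totally real cubic fields and $3/2$ for complex ones, and that $|\Cl_2^+(K)|$ has mean $2$ in the totally real case, whatever local conditions are imposed at finitely many primes. Bhargava, Shankar and Wang \cite[Thm.~6]{BSW} obtained the relative analogue over any one fixed base field. Here we let the base field vary.

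Fix integers $m\ge1$ and $0\le s\le r\le m$. A \emph{base family} is a set $\cF$ of isomorphism classes of number fields of degree $m$ with $r$ real places such that
\begin{equation}\label{base}
\#\{F\in\cF: D_F\le X\}\ll X^\theta\qquad\mbox{for some }\theta<5/4.
\end{equation}
A \emph{field over $\cF$} is a number field $K$ of degree $3m$, with $r+2s$ real places, that has a subfield $F$ in $\cF$. Thus $s$ real places of $F$ split in $K$. We shall see that, outside a set of density zero, $F$ is unique and the normal closure of $K$ has group $S_3\wr H$, where $H$ is the corresponding group for $F$. When $F$ is not unique, any choice may be made.

\begin{theorem}\label{fields}
Let $\cF$ be a base family. Take the isomorphism classes of fields $K$ over $\cF$ that satisfy given conditions on $K\otimes\Q_p$ at finitely many primes $p$, and assume that there is at least one. When they are ordered by absolute discriminant:
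\begin{itemize}
\item[\rm(a)] The mean of $|\Cl_2(K/F)|$ is $1+2^{-m-s}$.
\item[\rm(b)] The mean of $|\Cl_2^+(K/F)|$ is $1+2^{s-m}$.
\item[\rm(c)] The means of $|\Cl_2(K)|$ and $|\Cl_2^+(K)|$ are finite. They equal, respectively,
\[
(1+2^{-m-s})\sum_{F\in\cF}\pi_F\,|\Cl_2(F)|\qquad\mbox{and}\qquad(1+2^{s-m})\sum_{F\in\cF}\pi_F\,|\Cl_2^+(F)|,
\]
where $\pi_F$ is the proportion of these fields that contain $F$.
\end{itemize}
We have $\sum\pi_F=1$. If there are no local conditions, then $\pi_F$ is proportional to
\[
\frac{{\rm Res}_{1}\,\zeta_F}{|\Aut(F)|\,\zeta_F(3)\,D_F^3}.
\]
\end{theorem}

The second main theorem of \cite{BV}, on orders, extends as well. For each prime $p$, let $\Sigma_p$ be a set of isomorphism classes of orders in \'etale $\Q_p$-algebras of degree $3m$. Call $(\Sigma_p)$ \emph{acceptable} if, for all large $p$, the set $\Sigma_p$ contains every maximal order whose ramification indices are at most $2$.

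\begin{theorem}\label{orders}
Let $\cF$ be a base family and let $(\Sigma_p)$ be acceptable. Take the isomorphism classes of orders $\cO$ in fields over $\cF$ such that $\cO\supset\cO_F$ and $\cO\otimes\Z_p\in\Sigma_p$ for all $p$, and assume that there is at least one. When they are ordered by absolute discriminant:
\begin{itemize}
\item[\rm(a)] The mean of $|\Cl_2(\cO/F)|-2^{-m-s}|\cI_2(\cO)|$ is $1$.
\item[\rm(b)] The mean of $|\Cl_2^+(\cO/F)|-2^{s-m}|\cI_2(\cO)|$ is $1$.
\end{itemize}
\end{theorem}

For $\cF=\{\Q\}$ these are Theorems 1 and 2 of \cite{BV}. For infinite $\cF$, the difficulty is that fields with a large subfield $F$, although rare, might carry much of the 2-torsion. The following estimate rules this out. We write $\fd_{K/F}$ for the relative discriminant.

\begin{theorem}\label{uniform}
For every number field $F$ of degree $m$, every $Y\ge1$ and every $\eps>0$,
\[
\sum_{[K:F]=3,\ N\fd_{K/F}\le Y}|\Cl_2^+(K)|\ \ll_{m,\eps}\ D_F^{7/4+\eps}\,Y .
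\]
\end{theorem}

Since $D_K=D_F^3N\fd_{K/F}$, an exponent below $2$ is what is needed in order to sum over a base family of linear growth. This gives many unconditional cases.

\begin{corollary}\label{examples}
Theorems~$\ref{fields}$ and~$\ref{orders}$ hold when $\cF$ consists of fields of fixed degree $m$ and fixed signature of any one of the following kinds:
\begin{itemize}
\item[$(1)$] arbitrary fields, if $m\le5$;
\item[$(2)$] Galois fields, or fields whose normal closure has nilpotent group;
\item[$(3)$] fields obtained from $\Q$ by a tower of cubic extensions.
\end{itemize}
\end{corollary}

\begin{corollary}\label{towers}
Let $k\ge1$ and $m=3^{k-1}$. Among totally real fields $K$ obtained from $\Q$ by a tower of $k$ cubic extensions, the last being $K/F$, the mean of $|\Cl_2(K/F)|$ is $1+4^{-m}$ and the mean of $|\Cl_2^+(K/F)|$ is $2$. The means of $|\Cl_2(K)|$ and $|\Cl_2^+(K)|$ exist and are finite.
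\end{corollary}

The closest earlier work is that of Lemke Oliver, Wang and Wood \cite{LOWW}. They extended the Davenport--Heilbronn theorem on 3-torsion to towers of quadratic extensions; see also \cite{II}. Fields with group $S_3\wr H$ were counted in \cite{ALOWW}. To our knowledge, the mean 2-torsion of these fields was not known to be bounded, even for sextic fields with a quadratic subfield.

Two limitations should be stated. First, we do not remove (\ref{base}). It is conjectured to hold for every $\cF$, since the number of fields of each degree is expected to be $O(X)$. We also do not expect the exponent $7/4$ to be sharp. Second, our supply of small primes comes from recent preprints, quoted as Theorem~\ref{primes} below. Any fixed zero-free half-plane for all Dedekind zeta functions would serve equally well.

To prove Theorem~\ref{uniform}, we attach to each extension of $F$ a short vector in a Hermitian vector bundle over $\cO_F$. The number of extensions is at most the volume of the space of bundles times the number of short vectors in each. The latter can be too large. We therefore replace each maximal order by many suborders, and show that their bundles have no more short vectors than their covolume predicts. Passing to suborders is an idea from \cite{LOWW}, and small primes play a role similar to that in \cite{EV2}. What we add is control of the short vectors along the way. For this we combine a function of the type introduced by Eskin, Margulis and Mozes \cite{EMM} with the weights of filtered spaces used by Faltings and W\"ustholz \cite{FW}.

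Section 2 treats short vectors in general. In Section 3 we recall the parametrizations of extensions of degree at most four and derive two counting bounds. Section 4 contains the linear algebra needed to apply the second of these. We prove Theorem~\ref{uniform} in Section 5, Theorems~\ref{fields} and~\ref{orders} in Section 6, and the corollaries in Section 7.

\section{Short vectors in modifications of bundles}

In Sections 2--5, $F$ has degree $m$, and we put $D=D_F$, $\ell=\log D$ and $t^+=\max(t,0)$. Implied constants may depend on $m$, on $\eps$ and on the ranks involved, but not on $F$.

A \emph{bundle} $\cV$ is a finitely generated projective $\cO_F$-module with a conjugation-invariant family of Hermitian norms $\|\cdot\|_\iota$, one for each embedding $\iota:F\to\C$. Its degree is the Arakelov degree, not divided by $m$. Its \emph{slopes} are those of its Harder--Narasimhan filtration, listed with multiplicity \cite{Gr}. Each $F$-subspace $U$ of $V=\cV\otimes F$ defines a subbundle, also written $U$, and a quotient bundle $\cV/U$.

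We also view $\cV$ as a $\Z$-lattice, with $\|x\|^2=\sum_\iota\|x\|_\iota^2$ and successive minima $\lambda_i$. For a $\Q$-subspace $W\subset V$ put
\[
\chi(W)=-\log{\rm covol}(\cV\cap W),\qquad h(\cV)=\max_W\chi(W).
\]
We use the following standard facts. The function $\chi$ is \emph{supermodular}:
\[
\chi(W_1)+\chi(W_2)\le\chi(W_1+W_2)+\chi(W_1\cap W_2).
\]
For an $F$-subspace, $\chi(U)=\deg U-\frac12\ell\dim_FU$. By Minkowski's second theorem, $h(\cV)=\sum(-\log\lambda_i)^++O(1)$, and a ball of bounded radius contains $O(e^{h(\cV)})$ points of $\cV$.

The first lemma is a form of Clifford's inequality; compare \cite{Gro}.

\begin{lemma}\label{clifford}
If $\cV$ has slopes $\nu_i$, then $h(\cV)\le\frac12\sum_i\bigl(\nu_i^++(\nu_i-\ell)^+\bigr)+O(1)$.
\end{lemma}

\begin{proof}
Since $h$ is subadditive in exact sequences, we may assume that $\cV$ is semistable, of slope $\nu$. Put $t_i=-m\log\lambda_i$. A nonzero $x\in\cV$ spans a line of degree at least $-m\log\|x\|$, so $t_i\le\nu$. The dual lattice is the dual bundle twisted by the inverse different, which is semistable of slope $\ell-\nu$. Transference therefore gives $t_i\ge\nu-\ell-O(1)$. By Minkowski's second theorem the mean of the $t_i$ is $\nu-\ell/2+O(1)$, the midpoint of this interval up to $O(1)$. By convexity the mean of the $t_i^+$ is at most $\frac12(\nu^++(\nu-\ell)^+)+O(1)$. Finally, $h(\cV)$ is the rank of $\cV$ times this mean, up to $O(1)$.
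\end{proof}

Our one analytic input follows. The zero-free half-plane is due to Cureton and Thorner \cite[Thm.~1.1]{CT}, building on \cite{OpenAI}; a wider one is given by Liu \cite{Liu}. The consequence for primes is \cite[Thm.~1.1]{FSW}.

\begin{theorem}\label{primes}
For every number field $M$, the function $\zeta_M$ has no zero of real part greater than $31/32$. Hence, for $x>2$, the number of prime ideals of $M$ of norm at most $x$ is
\[
{\rm Li}(x)+O\bigl(x^{31/32}(\log D_M+[M:\Q]\log x)\bigr).
\]
\end{theorem}

Now let $M/F$ have degree at most $6$, and let
\[
V\otimes_FM=V^{-1}\supset V^0\supset V^1\supset V^2
\]
be a filtration by $M$-subspaces. For an $F$-subspace $U$, write $U_M=U\otimes_FM$ and set
\[
\alpha(U)=\dim(U_M\cap V^1)+\dim(U_M\cap V^2),\qquad \beta(U)=\dim U-\dim(U_M\cap V^0).
\]
Both are nondecreasing in $U$. Let $\fP$ be a prime of $M$ with $M_\fP=\Q_p$, and let $\p$ be the prime of $F$ below it. The filtration induces one on $V\otimes_FF_\p$. To \emph{modify $\cV$ at $\fP$} is to replace $\cV_\p$ by $\sum_jp^{-j}(\cV_\p\cap V^j)$, keeping the other completions and the norms.

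We say that these data are \emph{$C$-bounded} if $D_M\le D^C$ and $V$ has an $F$-basis with three properties: $q\cO_F^d\subset\cV\subset q^{-1}\cO_F^d$ for some positive integer $q\le D^C$; the norms are within a factor $D^C$ of the standard ones; and each $V^j$ has Weil height at most $D^C$.

\begin{proposition}\label{walk}
Suppose that the data are $C$-bounded, that $0\le z\le C\ell$, and that $D$ is large in terms of $m$, $C$, $\eps$ and $d=\dim V$. Then, for at least $e^zD^{-\eps}$ squarefree integers $k\le e^z$, we can modify $\cV$ at one prime above each $p\mid k$ to obtain a bundle $\cV_k$ with
\[
h(\cV_k)\le\max_{U_1\subset U_2}\Bigl\{\tfrac12(\deg U_1-\ell\dim U_1)+\tfrac12\deg U_2+z\bigl(\alpha(U_1)-\beta(U_2)\bigr)\Bigr\}+\eps\ell .
\]
The maximum is over $F$-subspaces, with degrees taken in $\cV$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $C$. Put $N=dm$, and write $V\otimes_\Q M=(V\otimes_FM)\oplus V'$, where $V'$ is the kernel of the natural map onto $V\otimes_FM$. Put $\Fil^0=V^0\oplus V'$ and $\Fil^j=V^j$ for $j=1,2$. For a $\Q$-subspace $W$ define
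\[
\phi(W)=\sum_{j=0}^2\dim\bigl((W\otimes_\Q M)\cap\Fil^j\bigr)-\dim_\Q W .
\]
Each intersection dimension is supermodular in $W$, so $\phi$ is supermodular. Also $|\phi|\le2N$.

\emph{Step 1: one modification.} A modification at $\fP\mid p$ changes each $\chi(W)$ by at most $2N\log p$. Call $\fP$ \emph{good} for $W$ if the dimensions in the definition of $\phi(W)$ do not increase when $W$ and the $\Fil^j$ are reduced modulo $\fP$, with respect to $\cV\otimes\Z_p$. In that case a basis of $\cV/p\cV$ adapted to both $W$ and the filtration lifts to such a basis of $\cV\otimes\Z_p$. The modification rescales this basis, and so it increases $\chi(W)$ by exactly $\phi(W)\log p$.

Choose a Minkowski-reduced basis of $\cO_F$. In the resulting $\Q$-basis of $V$, the spaces $\Fil^j$ have height $D^{O(1)}$, and so does every $W$ with $\chi(W)\ge-O(\ell)$. For such $W$, a prime that is not good divides $q$ or one of three nonzero integral minors of norm $D^{O(1)}$. Thus there are $O(\ell)$ such primes.

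\emph{Step 2: many modifications.} Fix a small $\eta>0$, and put
\[
P=D^\eta,\qquad J=\lfloor z/\log2P\rfloor,\qquad w=4N\log2P .
\]
By Theorem~\ref{primes}, there are $\gg P/\log P$ primes $p\in(P,2P]$ lying below a prime $\fP$ with $M_\fP=\Q_p$. Fix one $\fP$ for each. We modify at $J$ of these in turn. After $j$ steps, let $\chi_j$ be the function $\chi$ of the current bundle, and put
\[
\Phi_j(W)=\chi_j(W)+(J-j)\,\phi(W)\log P-w\,(\dim_\Q W)(N-\dim_\Q W).
\]
If $W_1\ne W_2$ have the same dimension, then supermodularity gives
\[
\Phi_j(W_1)+\Phi_j(W_2)\le\Phi_j(W_1+W_2)+\Phi_j(W_1\cap W_2)-2w\le2\max\Phi_j-2w .
\]
So in each dimension at most one $W$ satisfies $\Phi_j(W)>\max\Phi_j-w$. Such a $W$ has $\chi(W)\ge-O(\ell)$, because $\Phi_j(0)=0$. Choose the next prime to be new and good for all these $W$. This leaves $\gg P/\log P$ choices.

For these subspaces, $\Phi_{j+1}(W)=\Phi_j(W)+O(1)$. For all others, $\Phi_{j+1}(W)\le\Phi_j(W)+w\le\max\Phi_j$. Hence $\max\Phi_J\le\max\Phi_0+O(J)$, and the final bundle satisfies
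\begin{equation}\label{naive}
h(\cV_k)\le\max_W\bigl(\chi(W)+z\phi(W)\bigr)+O(J+\log P).
\end{equation}
The product $k$ of the chosen primes takes at least $(cP/\log P)^J/J!$ values, for some $c>0$. Since $J=O(1/\eta)$, for small $\eta$ and large $D$ this is at least $e^zD^{-\eps}$, and the error in (\ref{naive}) is at most $\eps\ell/2$.

\emph{Step 3: passage to $F$-subspaces.} Given $W$, let $U$ be the largest $F$-subspace of $W$ and let $U'=FW$. By Galois descent, $W\otimes_\Q M$ meets the summand $V\otimes_FM$ in $U_M$, and it projects onto $U'_M$. So $\phi(W)=\alpha(U)-\beta(U')$.

Let $U_2/U$ and $U_1/U$ be the Harder--Narasimhan subbundles of $U'/U$ with slopes greater than $0$ and greater than $\ell$, respectively. By Lemma~\ref{clifford},
\[
\chi(W)\le\chi(U)+h(U'/U)\le\tfrac12(\deg U_1-\ell\dim U_1)+\tfrac12\deg U_2+O(1).
\]
As $U\subset U_1\subset U_2\subset U'$, we also have $\phi(W)\le\alpha(U_1)-\beta(U_2)$. The result follows from (\ref{naive}).
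\end{proof}

\section{Parametrization and counting of extensions}

We use three representations $(G_n,V_n)$:
\begin{itemize}
\item $G_2=\GL_1$, acting on the affine line through squaring;
\item $G_3=\GL_2$, acting on the space $\Sym^3\otimes\det^{-1}$ of binary cubic forms;
\item $G_4=\{(g_2,g_3)\in\GL_2\times\GL_3:\det g_2\det g_3=1\}$, acting on pairs $(A,B)$ of ternary quadratic forms.
\end{itemize}
Here $d=\dim G_n=\dim V_n$ is $1$, $4$ or $12$. The discriminant $\Delta$ has degree $d$ and satisfies $\Delta(gv)=\det(g|V_n)\Delta(v)$.

We recall the following from \cite{WY,HCL} and \cite[\S3]{BSW}. Over a field of characteristic zero, the orbits with $\Delta\ne0$ correspond to \'etale algebras $L$ of degree $n$, with stabilizer $\Aut(L)$. For $n=3,4$, the zeros of $v$ form the scheme ${\rm Spec}\,L$, and over $F_\p$ each such orbit contains an integral point whose discriminant generates that of $L$. For $n=4$, the form $4\det(Ax+By)$ has discriminant $\Delta(A,B)$ and defines the cubic resolvent of $L$.

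Let $\A$ be the adele ring of $F$. For each signature of $F$, fix a finite set $B_n\subset V_n(F\otimes\R)$ of nondegenerate points that meets every nondegenerate orbit, and arrange that $B_3$ contains the resolvents of the points of $B_4$. A \emph{model} of $L/F$ is a pair $(v,g)\in V_n(F)\times G_n(\A)$ such that $v$ defines $L$ and
\[
g^{-1}v\in V_n(\widehat\cO_F)\times B_n .
\]
Its \emph{discriminant} $\fd$ is the ideal generated by the finite part of $\Delta(g^{-1}v)$.

An element $g\in G_n(\A)$ defines a bundle $\cV_g$, with module $V_n(F)\cap g_{\rm fin}V_n(\widehat\cO_F)$ and norms $\|g_\iota^{-1}x\|$. For a model, $v$ is a vector of bounded length in $\cV_g$, and $\deg\cV_g=\log N\fd+O(1)$ by the product formula. In the same way, the factors $\GL_2$ and $\GL_3$ define bundles $\cE_2$ and $\cE_3$.

We consider only the following algebras: for $n=2$, those defined by a $v$ whose ideal is a square; for $n=3$, cubic fields; and for $n=4$, quartic fields whose cubic resolvent is a field. Each has a \emph{minimal} model, meaning one with $\fd=(1)$ if $n=2$, and with $\fd=\fd_{L/F}$ if $n=3,4$. We say that $L$ has \emph{level} $y$ if $y\le\log N\fd<y+1$ for its minimal models.

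\subsection*{Weights}

Take a minimal model of level $y$, with $n=3$ or $4$. Let $\sigma\ge0$ be the difference between the slopes of $\cE_2$. For $n=4$, let $\omega_1\le\omega_2\le\omega_3$ be the slopes of $\cE_3$ minus their mean, and put
\[
\tau_1=\omega_2-\omega_1,\qquad\tau_2=\omega_3-\omega_2,\qquad u=y/12 .
\]
Choose $F$-bases of $\cE_2$ and $\cE_3$ adapted to their Harder--Narasimhan filtrations, in order of increasing slope. Give the resulting monomial basis of $V=V_n(F)$ the \emph{weights}
\[
y/4\pm\sigma/2,\quad y/4\pm3\sigma/2\quad(n=3);\qquad\quad u\mp\sigma/2+\omega_i+\omega_j\quad(n=4).
\]
In the second case the upper sign goes with the coefficient $a_{ij}$ of $A$, and the lower with $b_{ij}$. List the weights as $\mu_1\le\dots\le\mu_d$. Their sum is $y$.

Filter $\cV=\cV_g$ by the spans of the monomials of weight at least $t$. Chen \cite[Thm.~1.1]{Chen} proved that the largest slope of a tensor product of bundles $\cE_i$ is at most the sum of their largest slopes plus $m\sum\log{\rm rank}\,\cE_i$. A symmetric power is a direct summand of a tensor power up to bounded index. So the graded piece of weight $t$ has no slope above $t+O(1)$. Its mean slope is $t+O(1)$, and hence all its slopes are $t+O(1)$. In particular, for every $F$-subspace $U$,
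\begin{equation}\label{pivot}
\deg U\le\sum_tt\,\dim{\rm gr}_tU+O(1).
\end{equation}
Taking $U=Fv$ shows that the coordinates of $v$ of weight below some constant $-C$ vanish.

For $n=3$, irreducibility of $v$ now gives
\begin{equation}\label{cusp3}
\mu_1=y/4-3\sigma/2\ge-O(1).
\end{equation}
For $n=4$ we argue as in \cite{density}. We have $(a_{11},b_{11})\ne0$, since $v$ has no rational zero. We have $\det A\ne0$, since the resolvent is irreducible. Hence the weights of $b_{11}$, $a_{22}$ and $a_{13}$ are at least $-O(1)$. Explicitly,
\begin{equation}\label{cusp4}
\max\{\,8\tau_1+4\tau_2-3\sigma,\ \ -4\tau_1+4\tau_2+3\sigma,\ \ 2\tau_1-2\tau_2+3\sigma\,\}\le6u+O(1).
\end{equation}
In particular, $\sigma,\tau_1,\tau_2=O(y+1)$.

\subsection*{A direct count}

Give $G_n(\A)$ the Haar measure for which $G_n(\widehat\cO_F)$ has volume one, using fixed measures at infinity. Fix a compact neighbourhood $\Omega$ of the identity in $G_n(F\otimes\R)$.

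\begin{lemma}\label{unfold}
Let $\mathcal M$ be a set of models, no two having both the same algebra and the same discriminant. Suppose that $h(\cV_g)\le h$ for each. Let $\mathcal S$ be the image in $G_n(F)\backslash G_n(\A)$ of the union of the sets $gG_n(\widehat\cO_F)\Omega$. Then $\#\mathcal M\ll e^h\,{\rm vol}(\mathcal S)$.
\end{lemma}

\begin{proof}
For $(v,g)\in\mathcal M$, the function
\[
g'\mapsto\#\{\xi\in G_n(F):\xi g'\in gG_n(\widehat\cO_F)\Omega\}
\]
is supported on $\mathcal S$ and has integral ${\rm vol}(\Omega)$. Each $\xi$ that it counts gives a vector $\xi^{-1}v\in\cV_{g'}$ of bounded length. For fixed $g'$, this vector determines the algebra and the discriminant. It therefore determines the model, and determines $\xi$ up to $n!$ choices. Since $h(\cV_{g'})\le h+O(1)$ on $\mathcal S$, the sum of these functions is $O(e^h)$. Now integrate.
\end{proof}

The Arakelov classes of line bundles with degree in a unit interval have volume $O(D^{1/2+\eps})$, by the class number formula. The quotient $\SL_k(F)\backslash\SL_k(\A)$ has volume $O(D^{(k^2-1)/2})$, as its Tamagawa number is one \cite{Weil}. Fibring $G_n$ by the determinant, we find that
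\begin{equation}\label{volume}
{\rm vol}\{g\in G_n(F)\backslash G_n(\A):\ y\le\deg\cV_g\le y+1\}\ll D^{d/2+\eps}.
\end{equation}

Let a bundle $\cE$ of rank $k$ vary over an orbit of $\SL_k(\A)$. The probability that it has a line subbundle of degree at least $\frac1k\deg\cE+\tau$ is
\begin{equation}\label{siegel}
\ll D^{-(k-1)/2+\eps}e^{-k\tau}.
\end{equation}
Indeed, by Siegel's mean value theorem \cite{Weil}, the mean number of nonzero vectors of bounded length in $\cE\otimes\cL^{-1}$ is $O(e^{\deg\cE-k\deg\cL}D^{-k/2})$. Integrate this over the classes of line bundles $\cL$ of degree at least $\frac1k\deg\cE+\tau-1$. Each $\cE$ in question has such a vector for a set of classes $\cL$ of volume $\gg1$, because a bounded box contains only $O(1)$ units. This proves (\ref{siegel}).

Put
\[
t=\tfrac12\sum_i\bigl((\ell-\mu_i)^++(-\mu_i)^+\bigr),\qquad
\kappa=\begin{cases}\sigma&(n=3),\\ \sigma+\frac32(\tau_1+\tau_2)&(n=4).\end{cases}
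\]
Let $\nu$ be the sum of $\frac12$ if $\cE_2$ is unstable and $1$ if $\cE_3$ is unstable, with $\nu=0$ if neither is.

\begin{proposition}\label{direct}
Let $n=3$ or $4$. Fix $\nu$, and fix a unit box for $\sigma$ or for $(\tau_1,\tau_2,\sigma)$. The number of fields of level $y$ having a minimal model with these invariants is $O(D^{-\nu+\eps}e^{y+t-\kappa})$.
\end{proposition}

\begin{proof}
Lemma~\ref{clifford}, applied to the graded pieces, gives $h(\cV)\le y-d\ell/2+t+O(1)$.

If $\cE_2$ is unstable, it has a line subbundle whose degree exceeds the mean slope by $\sigma/2$. If $\cE_3$ is unstable, then it or its dual has a line subbundle with excess
\[
\tfrac13\max(\tau_1+2\tau_2,\,2\tau_1+\tau_2)\ge\tfrac12(\tau_1+\tau_2).
\]
These properties persist on $\mathcal S$, up to $O(1)$. On each fibre of the determinant, $\cE_2$ and $\cE_3$ vary independently. So (\ref{volume}) and (\ref{siegel}) give ${\rm vol}(\mathcal S)\ll D^{d/2-\nu+\eps}e^{-\kappa}$. Apply Lemma~\ref{unfold}.
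\end{proof}

\subsection*{A count using suborders}

We attach to each $v$ a filtration with $v\in V^0$.
\begin{itemize}
\item For $n=2$, take $M=F$ and $V^2=V$.
\item For $n=3$, take $M=L$ and a linear factor $\lambda$ of $v$. Let $V^j$ consist of the forms divisible by $\lambda^{j+1}$.
\item For $n=4$, choose two of the four zeros of $v$. Let $M$ be the field of definition of this unordered pair, and let $\lambda=0$ be the line joining them. Choose a basis of the pencil of $v$ whose first member is divisible by $\lambda$. In these coordinates, put
\[
V^0=\{\lambda\mid A\},\qquad V^1=\{\lambda^2\mid A,\ \lambda\mid B\},\qquad V^2=\{A=0,\ \lambda^2\mid B\}.
\]
\end{itemize}
The pair $(\alpha(V),\beta(V))$ is $(2,0)$, $(3,1)$ or $(5,3)$, so $\alpha(V)-\beta(V)=2$ in every case.

Choose integral coordinates at $\p$ in which $\lambda$ is the first variable and, for $n=4$, the pencil has a basis as above. Then modification at $\fP$ is effected by
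\[
p^{-1},\qquad{\rm diag}(p^{-1},1),\qquad\mbox{or}\qquad\bigl({\rm diag}(p,1),\,{\rm diag}(p^{-1},1,1)\bigr),
\]
which lies in $G_n(F_\p)$. The vector $v$ stays integral because it lies in $V^0$. So a modification of a model is again a model of $L$, with discriminant multiplied by $\p^2$.

For an $F$-subspace $U$, put $\rho(U)=\alpha(V)-\alpha(U)$ and $\gamma(U)=\beta(V)-\beta(U)$.

\begin{proposition}\label{criterion}
Let $y\le9\ell$ and $0\le z\le2\ell$. Suppose that each algebra in some set has a minimal model of level $y$ such that, for all $F$-subspaces $U_1\subset U_2$,
\begin{equation}\label{test}
\ell\,{\rm codim}\,U_1\le\deg(\cV/U_1)+\deg(\cV/U_2)+2z\bigl(\rho(U_1)-\gamma(U_2)\bigr)+O(1).
\end{equation}
Then the set has $O(D^\eps e^{y+z})$ elements.
\end{proposition}

\begin{proof}
We may assume that $D$ is large, as otherwise there are only finitely many algebras to consider.

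We first check that the data are $O(1)$-bounded. By (\ref{cusp3}) and (\ref{cusp4}), the slopes of $\cE_2$ and $\cE_3$ are $O(\ell)$. For $n=2$ the same is true of $\cV$. As in the proof of Lemma~\ref{clifford}, these bundles then contain $F$-bases consisting of vectors of length $D^{O(1)}$. Their degrees are $O(\ell)$, so these bases span submodules of index $D^{O(1)}$ and distort the norms by at most $D^{O(1)}$. In the induced basis, $v$ has height $D^{O(1)}$. Hence so do its zeros and the spaces $V^j$. Finally, $M$ lies in the normal closure of $L/F$, so $D_M\le D^{O(1)}$.

By (\ref{test}), the maximum in Proposition~\ref{walk} is at most $y-d\ell/2+2z+O(1)$. Each algebra therefore has at least $e^zD^{-\eps}$ models with distinct discriminants and with
\[
h(\cV_k)\le y-d\ell/2+2z+\eps\ell+O(1).
\]
Their degrees lie in an interval of length $O(\ell)$. By Lemma~\ref{unfold} and (\ref{volume}), the total number of these models is $O(D^{3\eps}e^{y+2z})$. Divide by $e^zD^{-\eps}$.
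\end{proof}

The case $n=2$ supplies the pointwise bound that we need.

\begin{lemma}\label{pointwise}
For every number field $F$ of degree $m$, we have $|\Cl_2^+(F)|\ll D_F^{1/4+\eps}$.
\end{lemma}

\begin{proof}
The number of classes $v\in F^\times/F^{\times2}$ whose ideal is a square is at least $|\Cl_2^+(F)|$. They have level $0$. The inequality (\ref{test}) is trivial for $U_1=V$. For $U_1=0$ it reads $\ell\le4z+O(1)$. Take $z=\ell/4$.
\end{proof}

\section{Rational subspaces of spaces of forms}

Let $U$ be an $F$-subspace of codimension $c$, and let $Z\subset V^*\otimes\overline F$ be its annihilator. Then
\[
\rho(U)={\rm rank}(Z|_{V^1})+{\rm rank}(Z|_{V^2}),\qquad\gamma(U)=\dim\bigl(Z\cap(V^0)^\perp\bigr).
\]
The Galois group is transitive on the three zeros when $n=3$, and on the six pairs of zeros when $n=4$. Since $U$ is defined over $F$, each of these ranks and dimensions is the same for all the conjugate filtrations.

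\begin{lemma}\label{sub3}
For $n=3$, we have $\rho(U)\ge\min(c,3)$. If $\gamma(U)=1$, then $U\subset Fv$.
\end{lemma}

\begin{proof}
Two conjugates of $V^1$ span the whole space, so $Z|_{V^1}$ has rank at least $c/2$. The three conjugates of $V^2$ span a hyperplane, so $Z|_{V^2}\ne0$ when $c\ge2$. This proves the first claim. If $\gamma(U)=1$, then every form in $U$ is divisible by all three factors of $v$.
\end{proof}

\begin{lemma}\label{sub4}
For $n=4$:
\begin{itemize}
\item[\rm(a)] We have $\rho(U)\ge c/3$. If $\gamma(U)\ge1$, then $\rho(U)\ge1+c/3$.
\item[\rm(b)] If $\gamma(U)\ge2$, then $\dim U\le4$, and equality implies that $v\in U$.
\item[\rm(c)] If $\gamma(U)=3$, then $U\subset Fv$.
\end{itemize}
\end{lemma}

\begin{proof}
Work over $\overline F$. Write $V=E\otimes\Sym^2\langle x_1,x_2,x_3\rangle$ with $\dim E=2$, and regard its elements as linear maps from $E^*$ to quadratic forms. Choose coordinates in which the zeros of $v$ are the basis $P_1,P_2,P_3$ dual to the $x_i$, and $P_4=-P_1-P_2-P_3$. Products $P_iP_j$ are linear functionals on quadratic forms.

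Let $\lambda_{ij}$ define the line through $P_i$ and $P_j$. Choose nonzero $e_{ij}\in E^*$ with $\lambda_{ij}\mid v(e_{ij})$, normalized so that $e_{12}=e_{34}$, $e_{13}=e_{24}$, $e_{14}=e_{23}$ and $e_{12}+e_{13}+e_{14}=0$. Let $f_{ij}\in E$ span the kernel of $e_{ij}$. The filtration for the pair $\{i,j\}$ satisfies
\begin{gather*}
(V^0_{ij})^\perp=e_{ij}\otimes\langle P_i^2,P_iP_j,P_j^2\rangle,\qquad V^2_{ij}=\langle f_{ij}\otimes\lambda_{ij}^2\rangle,\\
V^1_{ij}=E\otimes\lambda_{ij}^2+f_{ij}\otimes\lambda_{ij}\langle x_1,x_2,x_3\rangle .
\end{gather*}

(a) We may take $\lambda_{23},\lambda_{13},\lambda_{12}$ to be $x_1,x_2,x_3$. The vectors $f_{23},f_{13},f_{12}$ are pairwise independent, so $V^1_{23}+V^1_{13}+V^1_{12}=V$. Hence $Z|_{V^1}$ has rank at least $c/3$. This proves (a) unless $\gamma(U)\ge1$ and $Z$ kills every $V^2_{ij}$.

In that case $c\le6$, since the six squares $\lambda_{ij}^2$ are independent. Moreover, $Z$ contains some nonzero $e_{12}\otimes\psi$ with $\psi\in\langle P_1^2,P_1P_2,P_2^2\rangle$. This functional kills $V^2_{13}$ and $V^2_{23}$, so $\psi$ is a multiple of $P_1P_2$. By symmetry, $Z$ contains $e_{ij}\otimes P_iP_j$ for all six pairs. Evaluate the functionals for the pairs $13$, $23$, $34$ on the three vectors
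\[
f_{12}\otimes x_1x_3,\qquad f_{12}\otimes x_2x_3,\qquad f_{13}\otimes x_3^2
\]
of $V^1_{12}$. The result is an invertible diagonal matrix. Thus $\rho(U)\ge3\ge1+c/3$.

(b) Let $\Psi_{ij}$ be the space of $\psi\in\langle P_i^2,P_iP_j,P_j^2\rangle$ with $e_{ij}\otimes\psi\in Z$. It has dimension at least $2$. Put
\[
S_2=\Psi_{12}+\Psi_{34},\qquad S_3=\Psi_{13}+\Psi_{24},\qquad S_4=\Psi_{14}+\Psi_{23},\qquad I=S_2\cap S_3\cap S_4 .
\]
The $S_k$ are conjugate, and so have a common dimension $b$. Two summands meet in dimension at most one; for instance, $\Psi_{12}\cap\Psi_{34}\subset\langle(P_1+P_2)^2\rangle$. So $b\ge3$. As $Z$ contains $\sum_ke_{1k}\otimes S_k$, we have
\[
c\ge3b-\dim I\ge2b .
\]
This gives $c\ge8$ if $b\ge4$.

Suppose that $b=3$. Then $(P_1+P_2)^2\in S_2$. The space $S_k$ kills $v(e_{1k})$. So $I$ kills the whole pencil, and lies in the four-dimensional space $Q=\langle P_1^2,\dots,P_4^2\rangle$. Since $P_i+P_j$ is not a zero of $v$, its square is not in $Q$. It follows that $\dim I\le2$, and that $Q\cap\Psi_{ij}\subset\langle P_i^2,P_j^2\rangle$.

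If $\dim I=2$, then $I$ meets each $\Psi_{ij}$ nontrivially, as both lie in one three-dimensional $S_k$. So $I$ meets all six coordinate planes of $Q$. This would make all its Pl\"ucker coordinates vanish, which is impossible. Therefore $\dim I\le1$, and again $c\ge8$.

Finally, $\gamma(U+Fv)=\gamma(U)$ because $v\in V^0$. So $\dim(U+Fv)\le4$ as well.

(c) If $w\in U$, then $w(e_{1k})$ is divisible by both linear factors of $v(e_{1k})$, and so is a multiple of it. The relation $\sum e_{1k}=0$ forces the three multipliers to agree.
\end{proof}

\section{Proof of Theorem~\ref{uniform}}

Call a cubic extension of $F$ \emph{skew} if it has a minimal model with $\cE_2$ unstable.

\begin{proposition}\label{cubic}
The number of cubic extensions of $F$ of level $y$ is
\begin{itemize}
\item[\rm(a)] $O(D^{1+\eps}e^{3y/4})$ if $y\le4\ell$;
\item[\rm(b)] $O(D^{3/2+\eps}e^y)$ if $y\ge4\ell$.
\end{itemize}
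If $4\ell\le y\le6\ell$, then $O(D^{-1/2+\eps}e^y)$ of them are skew.
\end{proposition}

\begin{proof}
By (\ref{cusp3}), all weights are at least $-O(1)$. Also $\sum(y/4-\mu_i)^+=2\sigma$. Hence
\[
t\le2\ell+O(1)\qquad\mbox{and}\qquad t\le(2\ell-y/2)^++\sigma+O(1).
\]
Apply Proposition~\ref{direct}. For $y\ge4\ell$, the models with $\sigma=0$ contribute $O(D^\eps e^y)$. By the first bound on $t$ and summation of $e^{-\sigma}$, the others contribute $O(D^{3/2+\eps}e^y)$. This proves (b).

For $y\le6\ell$ there are $O(\ell+1)$ unit intervals for $\sigma$. So the second bound shows that the number of skew extensions is
\[
\ll D^{-1/2+\eps}\exp\bigl(y+(2\ell-y/2)^+\bigr).
\]
This gives the last assertion. It also gives (a) for skew extensions with $2\ell\le y\le4\ell$.

In the remaining cases of (a), either $y\le2\ell$ or $\sigma=0$. In both cases all weights are at least $(y/2-\ell)^+-O(1)$. We verify (\ref{test}) with $z=\ell-y/4$, using (\ref{pivot}) and Lemma~\ref{sub3}, and omitting terms $O(1)$. Write $c={\rm codim}\,U_1$.
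\begin{itemize}
\item If $\gamma(U_2)=0$ and $c\le3$, the right side is at least $c(y/2-\ell)+c(2\ell-y/2)=c\ell$.
\item If $\gamma(U_2)=0$ and $c=4$, it is at least $y+3(2\ell-y/2)\ge4\ell$.
\item If $\gamma(U_2)=1$, then $\dim U_i\le1$, so $\deg(\cV/U_i)\ge y-\mu_4\ge y/2$. The right side is at least $y+2(2\ell-y/2)=4\ell$.
\end{itemize}
Proposition~\ref{criterion} now gives (a).
\end{proof}

\begin{proposition}\label{quartic}
Consider the quartic extensions $L/F$ of level $y$ whose cubic resolvent $K$ is a field with $\fd_{K/F}=\fd_{L/F}$. If $y\ge6\ell$, there are $O(D^{3/2+\eps}e^y)$ of them. If $4\ell\le y\le6\ell$, the same bound holds for those with $K$ not skew.
\end{proposition}

\begin{proof}
Increasing $u$ by a constant changes all weights by $O(1)$, so we may drop the error term in (\ref{cusp4}). Together with $\tau_1,\tau_2,\sigma\ge0$, that inequality then defines a polytope with the six vertices below. Brackets denote multiplicities.
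\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c|c}
(\tau_1,\tau_2,\sigma)/u&\mbox{weights}/u&\kappa/u&\frac{t-\kappa}{\ell}\mbox{ at }y=6\ell&\frac{t-\kappa}{\ell}\mbox{ at }y=9\ell\\ \hline
(0,0,0)&1^{[12]}&0&3&3/2\\
(\frac34,0,0)&0^{[2]},\ \frac34^{[4]},\ \frac32^{[6]}&9/8&39/16&33/32\\
(0,\frac32,0)&0^{[6]},\ \frac32^{[4]},\ 3^{[2]}&9/4&19/8&21/16\\
(0,0,2)&0^{[6]},\ 2^{[6]}&2&2&3/2\\
(\frac65,0,\frac65)&-\frac65,\ 0^{[3]},\ \frac65^{[5]},\ \frac{12}5^{[3]}&3&21/10&9/10\\
(1,1,2)&-2,\ -1,\ 0^{[3]},\ 1^{[2]},\ 2^{[3]},\ 3,\ 4&5&2&5/4
\end{array}
\]
For $0\le\eta\le2/5$, the function $t-(1-\eta)\kappa$ is convex on the polytope. At each vertex it is nonincreasing in $y$, because the negative weights there total at most $\frac35\kappa$ in absolute value.

\emph{Case 1: $y\ge9\ell$.} The last column gives
\[
t-\kappa\le(\tfrac32+4\eta)\ell-\eta\kappa+O(1).
\]
Take $\eta>0$ small and sum Proposition~\ref{direct} over unit boxes. The sum of $e^{-\eta\kappa}$ converges, and the bound follows.

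\emph{Case 2: $6\ell\le y\le9\ell$, with $\cE_2$ and $\cE_3$ both unstable.} The table gives $t-\kappa\le3\ell+O(1)$, while $\nu=3/2$. There are $O(D^\eps)$ boxes, so Proposition~\ref{direct} again suffices.

\emph{Case 3: the remaining models.} If $(v,(g_2,g_3))$ is a minimal model of $L$, then the resolvent form of $v$ and $g_2/\det g_2$ give a minimal model of $K$. Its rank two bundle is a twist of $\cE_2$. So $\sigma=0$ when $K$ is not skew. It therefore remains to treat the models with $y\le9\ell$ and either
\[
\mbox{(i) }\ \sigma=0,\ \ u\ge\ell/3,\qquad\mbox{or}\qquad\mbox{(ii) }\ \tau_1=\tau_2=0,\ \ u\ge\ell/2 .
\]
These are the faces spanned by rows $1,2,3$ and by rows $1,4$ of the table. On them, all weights lie between $0$ and $3u$. We claim that every $F$-subspace $U$ satisfies
\begin{equation}\label{claim}
\deg(\cV/U)\ge\tfrac32\,(\gamma(U)-1)^+\,\ell-O(1).
\end{equation}
We again omit terms $O(1)$. For $\gamma(U)\le1$, the claim follows from (\ref{pivot}). For $\gamma(U)=3$, Lemma~\ref{sub4}(c) gives $\deg(\cV/U)\ge12u-3u\ge3\ell$.

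Let $\gamma(U)=2$, so that $\dim U\le4$. In case (ii) all weights are at most $2u$, so $\deg(\cV/U)\ge4u\ge2\ell$. In case (i) we have
\[
\deg U\le\mu_1+\mu_{10}+\mu_{11}+\mu_{12}.
\]
This is clear if $\dim U\le3$. If $\dim U=4$, then $v\in U$ by Lemma~\ref{sub4}(b), and $v$ has a nonzero coordinate $a_{11}$ or $b_{11}$, of weight $\mu_1$; so (\ref{pivot}) applies. The right side is convex on the face, since $\mu_1$ is linear there. It is at most $\frac{15}2u$ at the three vertices. Hence $\deg(\cV/U)\ge\frac92u\ge\frac32\ell$, which proves (\ref{claim}).

Now take $z=3\ell/2$. If $\gamma(U_2)=0$, the right side of (\ref{test}) is at least $3\ell\rho(U_1)$. If $\gamma(U_2)\ge1$, then $\gamma(U_1)\ge\gamma(U_2)$, and (\ref{claim}) shows that it is at least $3\ell(\rho(U_1)-1)$. In both cases (\ref{test}) follows from Lemma~\ref{sub4}(a). Proposition~\ref{criterion} completes the proof.
\end{proof}

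To pass to class groups, we recall the classical description of quartic algebras by their resolvents \cite{He,Ba}. For a cubic \'etale algebra $K$ over a field $k$ of characteristic zero, put
\[
T(K)=\ker\bigl(N:K^\times/K^{\times2}\to k^\times/k^{\times2}\bigr),\qquad H^0(K)=\{x\in K:x^2=1,\ Nx=1\}.
\]
These are $H^1$ and $H^0$ of the Klein four-group twisted by $K$. Thus the classes $\delta\in T(K)$ classify quartic \'etale algebras $L$ whose resolvent is identified with $K$, and $H^0(K)$ is the automorphism group of each such object. If $K$ is a field and $\delta\ne1$, then $L$ is a field. Over number fields and $\p$-adic fields,
\begin{equation}\label{cond}
\fd_{L/k}=\fd_{K/k}\cdot N_{K/k}\,\fd_{K(\sqrt\delta)/K},
\end{equation}
and the last factor is a square.

\medskip\noindent{\bf Proof of Theorem~\ref{uniform}:}
It suffices to bound the contribution of each integer level $y\ge0$ by $O(D^{7/4+\eps}e^y)$. Lemma~\ref{pointwise}, applied to $K$, gives
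\[
|\Cl_2^+(K)|\ll(D^3e^y)^{1/4+\eps}.
\]
Together with Proposition~\ref{cubic}, this handles all $K$ with $y\le4\ell$. It also handles the skew $K$ with $4\ell\le y\le6\ell$, which contribute $\ll D^{1/4+\eps}e^{5y/4}\le D^{7/4+\eps}e^y$.

For the other $K$, note that extension of ideals followed by the norm is cubing. Hence
\[
|\Cl_2^+(K)|=|\Cl_2^+(F)|\,|\Cl_2^+(K/F)|.
\]
By class field theory, $|\Cl_2^+(K/F)|$ is the number of $\delta\in T(K)$ for which $K(\sqrt\delta)/K$ is unramified at all finite primes. By (\ref{cond}), each such $\delta\ne1$ gives a quartic field $L$ with $\fd_{L/F}=\fd_{K/F}$, and each $L$ arises at most three times. Propositions~\ref{cubic}(b) and~\ref{quartic} therefore bound the sum of $|\Cl_2^+(K/F)|$ by $O(D^{3/2+\eps}e^y)$. Finally, $|\Cl_2^+(F)|\ll D^{1/4+\eps}$ by Lemma~\ref{pointwise}.\hfill$\Box$

\section{Proof of Theorems~\ref{fields} and~\ref{orders}}

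Let $K/F$ be cubic, with the signatures fixed in the introduction, and let $\cO\supset\cO_F$ be an order in $K$. For a cubic $\cO_{F_\p}$-order $R$ in $K_\p=K\otimes_FF_\p$, let $\Lambda(R)\subset T(K_\p)$ be the subgroup of classes represented by units of $R$. Let $\Sel(\cO)$ be the group of $\delta\in T(K)$ that lie in $\Lambda(\cO_\p)$ for all $\p$, and let $\Sel^+(\cO)$ be its totally positive subgroup. Since invertible ideals are locally principal, we have
\[
\cI_2(\cO)=\prod_\p\cI_2(\cO_\p),\qquad\mbox{where }\ \cI_2(R)=(K_\p^\times/R^\times)[2].
\]
The next lemma adapts \cite[\S\S3, 4, 6]{BV} to the relative setting.

\begin{lemma}\label{selmer}
We have
\begin{gather*}
|\Cl_2(\cO/F)|=2^{-m-s}|\cI_2(\cO)|\,|\Sel(\cO)|,\qquad|\Cl_2^+(\cO/F)|=2^{s-m}|\cI_2(\cO)|\,|\Sel^+(\cO)|,\\
|\cI_2(R)|\,|\Lambda(R)|=|2|_\p^{-2}\,|H^0(K_\p)|.
\end{gather*}
\end{lemma}

\begin{proof}
Let $K$ have signature $(s_1,s_2)$. Consider the pairs $(I,\delta)$ with $I$ an invertible ideal and $I^2=\delta\cO$, modulo $(I,\delta)\sim(xI,x^2\delta)$. They form an extension of $\Cl_2(\cO)$ by $\cO^\times/\cO^{\times2}$, of order $2^{s_1+s_2}|\Cl_2(\cO)|$.

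The subgroup with $\delta$ totally positive and the group $\Cl_2^+(\cO)$ both map onto the group of ideal classes whose square is narrowly trivial. The kernels have orders $2^{s_1+s_2}/j$ and $2^{s_1}/j$, where $j$ is the number of signatures of units. So that subgroup has order $2^{s_2}|\Cl_2^+(\cO)|$.

On either group of pairs, the map $(I,\delta)\mapsto\delta\in K^\times/K^{\times2}$ has kernel $\cI_2(\cO)$. Its image consists of the classes, totally positive in the second case, that are everywhere locally represented by units of $\cO$.

Now divide the resulting identities by the same identities for $\cO_F$. Inclusion followed by the norm is cubing, so each group of exponent two splits into the group for $\cO_F$ and the kernel of the norm. Also $\cI_2(\cO_F)=1$. From $F$ to $K$, the number of infinite places increases by $m+s$, and the number of complex places by $m-s$. This gives the first two formulas.

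For the third, the exact sequence
\[
1\to R^\times[2]\to K_\p^\times[2]\to\cI_2(R)\to R^\times/R^{\times2}\to K_\p^\times/K_\p^{\times2}
\]
shows that $|\cI_2(R)|$ times the order of the image of the last map equals
\[
|K_\p^\times[2]|\cdot\frac{|R^\times/R^{\times2}|}{|R^\times[2]|}=|K_\p^\times[2]|\cdot|2|_\p^{-3}.
\]
Here we used that $R^\times$ has a subgroup of finite index isomorphic to $\cO_{F_\p}^3$. Divide by the same identity for $\cO_{F_\p}$.
\end{proof}

Write $w(\cO)$ and $w^+(\cO)$ for the two differences in Theorem~\ref{orders}. By the lemma,
\[
w(\cO)=2^{-m-s}|\cI_2(\cO)|\,(|\Sel(\cO)|-1),\qquad w^+(\cO)=2^{s-m}|\cI_2(\cO)|\,(|\Sel^+(\cO)|-1).
\]
Both are nonnegative and at most $|\cI_2(\cO)|\,|\Cl_2^+(K)|$.

The lemma also gives $|\cI_2(\cO)|\ll k^\eps$, where $k=[\cO_K:\cO]$. By Datskovsky and Wright \cite{DW}, the generating series for the $\cO_F$-orders in $K$, counted by index, is $\zeta_K(x)\zeta_K(2x)^{-1}\zeta_F(2x)\zeta_F(3x-1)$. So there are $O_{m,\eps}(k^{1/3+\eps})$ of index $k$. Each has absolute discriminant $k^2D_F^3N\fd_{K/F}$. Theorem~\ref{uniform} now gives, for all $N\ge1$,
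\begin{equation}\label{tail}
\sum_{\substack{\cO\supset\cO_F,\ |\Disc\,\cO|\le X\\ [\cO_K:\cO]\ge N}}|\cI_2(\cO)|\,|\Cl_2^+(K)|\ \ll_{m,\eps}\ D_F^{-5/4+\eps}N^{-1/2}X .
\end{equation}

We next fix $F$ and recall \cite[Thm.~2]{BSW}. Let $n=3$ or $4$. At each place of $F$ specify a set of \'etale algebras of degree $n$, containing at almost all primes every algebra with discriminant of valuation at most one. Then the number of $S_n$-extensions $L/F$ with completions in these sets and $N\fd_{L/F}\le Y$ is asymptotic to
\begin{equation}\label{bsw}
\frac Y2\,{\rm Res}_1\zeta_F\cdot\prod_{v\mid\infty}\sum_{L_v}\frac1{|\Aut(L_v)|}\cdot\prod_\p\Bigl(1-\frac1{N\p}\Bigr)\sum_{L_\p}\frac{|\Disc\,L_\p|_\p}{|\Aut(L_\p)|}.
\end{equation}

An \emph{elementary family} of $\cO_F$-orders in non-Galois cubic extensions $K/F$ is specified as follows. Fix a finite set $S$ of primes containing those above $2$. Prescribe $K_v$ at each infinite place, and prescribe the isomorphism class $R_\p$ of $\cO_\p$ at each $\p\in S$. Outside $S$, require $\cO$ to be maximal, and either impose nothing further or forbid total ramification.

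\begin{proposition}\label{elementary}
In an elementary family, the sums of $1$, $w$ and $w^+$ over the orders with $|\Disc\,\cO|\le X$ are all asymptotic to $cX$, with the same constant $c>0$.
\end{proposition}

\begin{proof}
The index and $|\cI_2(\cO)|$ are constant in the family. For $\p\in S$, let $n_\p$ be the number of suborders of $K_\p$ isomorphic to $R_\p$. Each field $K$ with the given completions contains $\prod n_\p$ members of the family. So (\ref{bsw}) with $n=3$ counts them.

For $\delta\in T(K_\p)$, let $f_\p(\delta)$ be the number of these suborders $R$ with $\delta\in\Lambda(R)$. This depends only on the quartic algebra $L_\p$ defined by $\delta$. Counting isomorphism classes with weight $1/|\Aut|$ gives
\[
\sum_{L_\p}\frac{f_\p(L_\p)}{|\Aut(L_\p)|}=\frac{\sum_\delta f_\p(\delta)}{|\Aut(K_\p)|\,|H^0(K_\p)|}=\frac{n_\p}{|\Aut(K_\p)|}\cdot\frac{|\Lambda(R_\p)|}{|H^0(K_\p)|}.
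\]
Outside $S$ the same identity holds with $n_\p=1$ and $R_\p$ maximal. There the classes in $\Lambda(R_\p)$ are exactly those with $\fd_{L_\p}=\fd_{K_\p}$. By (\ref{cond}), they include all quartic algebras with discriminant of valuation at most one.

The sum of $|\Sel(\cO)|-1$ is thus a count of $S_4$-quartic extensions with local weights $f_\p$, to which (\ref{bsw}) applies. Sort these extensions by their completions at $S$. On each class the ratio $N\fd_{L/F}/N\fd_{K/F}$ is constant. Ordering by $N\fd_{K/F}$ therefore replaces $|\Disc\,L_\p|_\p$ by $|\Disc\,K_\p|_\p$ in (\ref{bsw}). Comparing with the cubic count, we find that the mean of $|\Sel(\cO)|-1$ is
\[
\prod_{v\mid\infty}\frac{|T(K_v)|}{|H^0(K_v)|}\cdot\prod_\p\frac{|\Lambda(\cO_\p)|}{|H^0(K_\p)|}.
\]
By Lemma~\ref{selmer}, the second product is $4^m/|\cI_2(\cO)|$. The infinite factors are $1$, $\frac12$, $\frac14$ for $K_v=\R^3$, $\R\times\C$, $\C^3$, with product $2^{s-m}$. So $w$ has mean $2^{-m-s}\cdot4^m\cdot2^{s-m}=1$.

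For $\Sel^+$ only the trivial class is allowed at infinity. The infinite factors become $\frac14$, $\frac12$, $\frac14$, with product $2^{-s-m}$. So $w^+$ has mean $1$ as well.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{orders}:}
Fix $F\in\cF$, and first count the orders as $\cO_F$-algebras. For large $N$, let $\mathcal A_N^+$ consist of the $\cO_F$-orders of index at most $N$, in non-Galois extensions of the given signature, that satisfy $\Sigma_p$ for all $p\le N$. Let $\mathcal A_N^-$ be the subset in which no prime of $F$ above a prime $p>N$ is totally ramified.

Both sets are finite disjoint unions of elementary families. Let $c_N^\pm$ be their constants. By (\ref{bsw}), $c_N^+/c_N^-\to1$ whenever these sets are nonempty, and the constants are bounded by (\ref{tail}). By acceptability, our family contains $\mathcal A_N^-$. It is contained in $\mathcal A_N^+$ apart from two sets of orders:
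\begin{itemize}
\item those of index greater than $N$, which are controlled by (\ref{tail});
\item those of index at most $N$ in cyclic extensions of $F$. There are $O_{F,N}(X^{1/2+\eps})$ of these \cite{Wr}, so by Lemma~\ref{pointwise} they contribute $O_{F,N}(X^{3/4+\eps})$.
\end{itemize}
Letting $N\to\infty$, we see that the sums of $1$, $w$ and $w^+$ all equal $c_FX+o(X)$, for one constant $c_F$. This constant is positive if the family over $F$ is nonempty.

Call $K$ \emph{generic} if the Galois group of its normal closure over $\Q$ contains a transposition of the $3m$ embeddings of $K$. The group then contains $S_3^m$, and so is a wreath product $S_3\wr H$. Its only blocks of size three are the orbits of the subgroup generated by transpositions. Hence $F$ is the only subfield of $K$ of degree $m$, and $\Aut(K)=1$.

If a prime $p$ splits completely in $F$, then a proportion of the extensions $K$, bounded below in terms of $m$, have Frobenius at $p$ a transposition. Forbidding this at $j$ such primes larger than $N$ multiplies $c_N^+$ by a factor that tends to zero with $j$. By Proposition~\ref{elementary}, nongeneric fields therefore contribute $o(X)$ to all three sums. An order in a generic field has been counted exactly $|\Aut(F)|$ times.

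By (\ref{tail}) with $N=1$, the contribution of $F$ to each sum is $O(D_F^{-5/4+\eps}X)$, uniformly in $F$ and $X$. By (\ref{base}), the series $\sum_{F\in\cF}D_F^{-5/4+\eps}$ converges for small $\eps$. Dominated convergence now shows that all three sums over the whole family are asymptotic to
\[
X\sum_{F\in\cF}\frac{c_F}{|\Aut(F)|}.
\]
This constant is finite and positive, and the theorem follows.\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem~\ref{fields}:}
Take each $\Sigma_p$ to consist of maximal orders. Then $\cI_2(\cO)=1$, so (a) and (b) follow from Theorem~\ref{orders}. Its proof shows that $\pi_F$ is proportional to $c_F/|\Aut(F)|$ and that $\sum\pi_F=1$. When there are no local conditions, the finite factors of (\ref{bsw}) for $n=3$ are $1-N\p^{-3}$, and $Y=X/D_F^3$. This gives the stated formula for $\pi_F$.

For (c), multiply the contribution of $F$ to (a) by $|\Cl_2(F)|$, and its contribution to (b) by $|\Cl_2^+(F)|$. Dominated convergence still applies, because (\ref{tail}) bounds the sum of the full $|\Cl_2^+(K)|$, and $|\Cl_2(K)|\le|\Cl_2^+(K)|$.\hfill$\Box$

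\section{Proofs of Corollaries}

\noindent{\bf Proof of Corollary~\ref{examples}:}
We check (\ref{base}). There are $O(X^{1+\eps})$ fields of each degree at most five with discriminant at most $X$ \cite{DH,Ba,density,quintic}. There are $O(X^{3/8+\eps})$ Galois fields of each degree above four \cite[Prop.~1.3]{EV1}. There are $O(X^{1+\eps})$ fields of each degree whose normal closure has nilpotent group \cite{Al}.

For towers, suppose that there are $O(X)$ towers of $k$ cubic extensions. By Theorem~\ref{uniform}, the number with $k+1$ steps is
\[
\ll\sum_FD_F^{7/4+\eps}\cdot\frac X{D_F^3}\ll X,
\]
where $F$ runs over those with $k$ steps. So (\ref{base}) holds by induction; see also \cite{ALOWW}.\hfill$\Box$

\medskip\noindent{\bf Proof of Corollary~\ref{towers}:}
Apply Theorem~\ref{fields} with $r=s=m$ and with $\cF$ the set of totally real towers of $k-1$ cubic extensions. This is a base family by the preceding proof. The set of fields over it is nonempty, since every totally real field has a totally real cubic extension.\hfill$\Box$

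\begin{thebibliography}{99}\small
\bibitem{Al} B.~Alberts, The weak form of Malle's conjecture and solvable groups, \emph{Res. Number Theory} 6 (2020), no.~10.
\bibitem{ALOWW} B.~Alberts, R.~J.~Lemke Oliver, J.~Wang and M.~M.~Wood, Inductive methods for counting number fields, arXiv:2501.18574.
\bibitem{Ba} A.~M.~Baily, On the density of discriminants of quartic fields, \emph{J. Reine Angew. Math.} 315 (1980).
\bibitem{HCL} M.~Bhargava, Higher composition laws III, \emph{Ann. of Math.} 159 (2004).
\bibitem{density} M.~Bhargava, The density of discriminants of quartic rings and fields, \emph{Ann. of Math.} 162 (2005).
\bibitem{quintic} M.~Bhargava, The density of discriminants of quintic rings and fields, \emph{Ann. of Math.} 172 (2010).
\bibitem{BSW} M.~Bhargava, A.~Shankar and X.~Wang, Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces, arXiv:1512.03035.
\bibitem{BV} M.~Bhargava and I.~Varma, On the mean number of 2-torsion elements in the class groups, narrow class groups, and ideal groups of cubic orders and fields, \emph{Duke Math. J.} 164 (2015).
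\bibitem{Chen} H.~Chen, Maximal slope of tensor product of Hermitian vector bundles, \emph{J. Algebraic Geom.} 18 (2009).
\bibitem{CT} Cureton and Thorner, preprint on a zero-free half-plane for Dedekind zeta functions, version 2, October 2026.
\bibitem{DW} B.~Datskovsky and D.~J.~Wright, The adelic zeta function associated to the space of binary cubic forms II, \emph{J. Reine Angew. Math.} 367 (1986).
\bibitem{DH} H.~Davenport and H.~Heilbronn, On the density of discriminants of cubic fields II, \emph{Proc. Roy. Soc. London Ser. A} 322 (1971).
\bibitem{EV1} J.~S.~Ellenberg and A.~Venkatesh, The number of extensions of a number field with fixed degree and bounded discriminant, \emph{Ann. of Math.} 163 (2006).
\bibitem{EV2} J.~S.~Ellenberg and A.~Venkatesh, Reflection principles and bounds for class group torsion, \emph{Int. Math. Res. Not.} (2007).
\bibitem{EMM} A.~Eskin, G.~Margulis and S.~Mozes, Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture, \emph{Ann. of Math.} 147 (1998).
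\bibitem{FW} G.~Faltings and G.~W\"ustholz, Diophantine approximations on projective spaces, \emph{Invent. Math.} 116 (1994).
\bibitem{FSW} C.~Frei, E.~Sofos and M.~Widmer, Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields, arXiv:2610.18491.
\bibitem{Gr} D.~R.~Grayson, Reduction theory using semistability, \emph{Comment. Math. Helv.} 59 (1984).
\bibitem{Gro} R.~P.~Groenewegen, An arithmetic analogue of Clifford's theorem, \emph{J. Th\'eor. Nombres Bordeaux} 13 (2001).
\bibitem{He} H.~Heilbronn, On the 2-classgroup of cubic fields, in \emph{Studies in Pure Mathematics}, Academic Press, 1971.
\bibitem{II} J.~Iskander and H.~R.~Iyer, On the average size of 3-torsion in class groups of $C_2\wr H$-extensions, arXiv:2407.19554.
\bibitem{LOWW} R.~J.~Lemke Oliver, J.~Wang and M.~M.~Wood, The average size of 3-torsion in class groups of 2-extensions, arXiv:2110.07712.
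\bibitem{Liu} B.~Liu, Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis, arXiv:2610.26835.
\bibitem{OpenAI} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, September 2026.
\bibitem{Weil} A.~Weil, \emph{Adeles and Algebraic Groups}, Birkh\"auser, 1982.
\bibitem{Wr} D.~J.~Wright, Distribution of discriminants of abelian extensions, \emph{Proc. London Math. Soc.} 58 (1989).
\bibitem{WY} D.~J.~Wright and A.~Yukie, Prehomogeneous vector spaces and field extensions, \emph{Invent. Math.} 110 (1992).
\end{thebibliography}

\end{document}
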